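\documentclass[a4paper]{amsart}
\usepackage[totalwidth=16cm,totalheight=22cm]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defi}[teo]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mh}{\mathbb H}
\newcommand{\Hh}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cTh}{\hat{\mathcal T}}
\newcommand{\cML}{\mathcal{ML}}
\newcommand{\Gt}{\widetilde G}
\newcommand{\Gat}{\widetilde\Gamma}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Earthquakes on surfaces with boundary and the minimax theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the earthquake theorem of Bonsante, Krasnov and
Schlenker: two hyperbolic metrics with geodesic boundary on a surface with $n$
boundary components are related by exactly $2^n$ right earthquakes. The proof also
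covers cusps and the enhanced Teichm\"uller space. It uses neither anti-de Sitter
geometry nor an earlier earthquake theorem. The isometry that the earthquake applies
at a given point is found as an optimal strategy in a symmetric zero-sum game on
$2\times 2$ matrices.
\end{abstract}

\maketitle

\section{Introduction}

\subsubsection*{Earthquakes on closed surfaces}

A right earthquake deforms a hyperbolic surface by letting it slip along the leaves
of a geodesic lamination, so that each piece sees the others move to its right. The
amount of slipping is a transverse measure. On a closed surface these deformations
parametrize Teichm\"uller space.

\begin{teo}[Thurston \cite{thurston,kerckhoff}]\label{tm:closed}
Two marked hyperbolic structures on a closed oriented surface are related by exactly
one right earthquake.
\end{teo}

\subsubsection*{Surfaces with boundary}

Let $\Sigma$ be the interior of a compact oriented surface of genus $g$ with
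$n\geq1$ boundary components and $\chi(\Sigma)<0$. We call its ends
\emph{punctures}. Let $\cT_{g,n}$ be the space of isotopy classes of hyperbolic
metrics on $\Sigma$ for which each puncture is a cusp or is completed by a closed
geodesic. Measured geodesic laminations are taken on the open surface. Their leaves
may therefore spiral onto the boundary, and an arc reaching the boundary may have
infinite mass. Our aim is a new proof of the following result.

\begin{teo}[Bonsante--Krasnov--Schlenker \cite{bks}]\label{tm:main}
Let $\eta_1,\eta_2\in\cT_{g,n}$, and let $k$ be the number of punctures which are
geodesic boundary components for both metrics. There are exactly $2^k$ measured
geodesic laminations on $(\Sigma,\eta_1)$ whose right earthquake sends $\eta_1$ to
$\eta_2$. In particular there are $2^n$ when neither metric has a cusp.
\end{teo}

\subsubsection*{The enhanced Teichm\"uller space}

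Attaching a sign to each geodesic boundary component gives Fock's space
$\cTh_{g,n}$ \cite{fock}. Earthquakes act on it by a rule recalled in Section
\ref{sc:enhanced}, and the signs select one of the $2^k$ laminations.

\begin{teo}[\cite{bks}]\label{tm:enhanced}
Any two points of $\cTh_{g,n}$ are related by exactly one right earthquake.
\end{teo}

\subsubsection*{Earlier proofs}

Thurston \cite{thurston} builds an earthquake from a circle homeomorphism by
considering the M\"obius maps which touch it from one side. Each of them is applied
on the convex hull of its contact set. The main difficulty is to show that these
hulls cover the hyperbolic plane. Gardiner, Hu and Lakic \cite{ghl} instead prove a
finite version of the theorem and pass to a limit. Mess \cite{mess} interprets the
touching maps as support planes of a convex hull in anti-de Sitter space. His
approach is worked out by Diaf and Seppi \cite{ds}, where the covering property is
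again one of the main technical steps. For sufficiently smooth homeomorphisms,
McMullen \cite{mcmullen} recovers the earthquake by explicit formulas.

These arguments start from a homeomorphism of the circle, whereas the earthquakes
of Theorem \ref{tm:main} need not extend to one. The only complete proof of that
theorem known to us is the one in \cite{bks}, which follows Mess. It passes from
earthquakes to bent surfaces in $AdS_3$, then to achronal meridians at infinity, and
back through the spacelike part of the boundary of a convex hull. Its authors
suggest in \cite[\S 11]{bks} that Thurston's method might also be adapted.

\subsubsection*{A zero-sum game and the idea of the proof}

Measure angles from a point $z\in\mh^2$, and regard the boundary data as a set of
pairs $(x,y)$. The function
\[
  \cos(x'-x)\,\sin(y'-y)
\]
changes sign when the two pairs are exchanged, so it is the payoff of a symmetric
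zero-sum game. An optimal mixed strategy defines a $2\times2$ matrix. A short
computation shows that this matrix is a touching M\"obius map whose contact hull
contains $z$ (Proposition \ref{pr:cover}). The covering property is thus proved one
point at a time, with no limiting process or topological argument, and gaps in the
boundary data need no special treatment. The count then reduces to deciding, at each
of the $k$ punctures, whether to add one orbit of points to the boundary data.

To our knowledge this use of the minimax theorem is new. Several other ideas are
borrowed. The touching maps and Lemma \ref{lm:compare} are Thurston's. The set $L$
of Section \ref{sc:action} is the limit set of \cite{barbot,bks}, and the $2^k$ sets
$C_I$ are reduced versions of the extremal meridians of \cite{bks}. The uniqueness
argument in Proposition \ref{pr:quake} is Minty's device for monotone operators
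\cite{minty}, and Lemma \ref{lm:read} uses the usual collar argument, as in
\cite[Lemma 2.1]{bks}. We prove all that we need of these. We quote only the minimax
theorem, elementary facts on Fuchsian groups and circle maps, and the standard
properties of the earthquake along a measured lamination listed in Section
\ref{sc:quakes}.

\section{Earthquakes}\label{sc:quakes}

\subsection{Conventions}

We use the Klein disc, with boundary parametrized by $x\mapsto e^{2ix}$. Thus
$\partial\mh^2=\R/\pi\Z$, and we identify subsets of $\partial\mh^2$ with
$\pi$-periodic subsets of $\R$. The symbol $\equiv$ means equality modulo $\pi$.
A real $2\times2$ matrix of positive determinant defines an isometry of $\mh^2$
through its action on the lines spanned by the column vectors
$u(x)=(\cos x,\sin x)^T$.

Let $\Gt$ be the group of all lifts to $\R$ of elements of $PSL_2(\R)$. We denote a
lift and the underlying isometry by the same letter. Suppose that $B\in\Gt$ is
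hyperbolic and has fixed points in $\R$, and orient its axis in the direction of
translation. Then
\begin{equation}\label{eq:sides}
 B(x)>x\ \text{ on the right of the axis},\qquad
 B(x)<x\ \text{ on the left of the axis}.
\end{equation}

\subsection{Earthquakes on convex sets}

Let $\Hh$ be the interior of the convex hull of a closed set
$\Lambda\subset\partial\mh^2$. The \emph{strata} of a geodesic lamination of $\Hh$
are its leaves and its complementary components. The ideal points of a stratum are
its \emph{vertices}. They lie in $\Lambda$, and their convex hull contains the
stratum.

\begin{defi}
A \emph{right earthquake} $E$ of $\Hh$ consists of a geodesic lamination and an
isometry $A_F\in PSL_2(\R)$ for each stratum $F$, such that $A_F^{-1}A_{F'}$ is
always either the identity or hyperbolic, with $F$ weakly on the right of its axis
and $F'$ weakly on the left. For $z\in F$ we write $A_z=A_F$ and $E(z)=A_z(z)$.
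\end{defi}

Summing the translation lengths of the maps $A_F^{-1}A_{F'}$ over finer and finer
subdivisions of transverse arcs defines a measured lamination, the \emph{shearing
measure} of $E$. The following standard facts describe the correspondence between
$E$ and its measure; see \cite[\S 6]{thurston} and \cite[Ch.~3]{em}, and \cite{bb}
for the setting of convex sets. They involve only compact transversals and say
nothing about prescribing the result of an earthquake.

\begin{itemize}
\item[(E1)] The map $z\mapsto A_z$ is continuous at every point outside the
countably many leaves that carry an atom.
\item[(E2)] Two right earthquakes have the same shearing measure if and only if,
after post-composing one with an isometry, their maps $z\mapsto A_z$ agree outside
countably many geodesics. They then differ only by sliding atomic leaves along
themselves.
\item[(E3)] Every measured geodesic lamination $\lambda$ of $\Hh$ is the shearing
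measure of a right earthquake $E_\lambda$ along its support. With each atomic leaf
placed halfway between its two sides, $E_\lambda$ is unique up to post-composition.
When normalized on one stratum, the isometries $A_F$ of $E_{t\lambda}$ depend
continuously on $t\geq0$.
\end{itemize}

\subsection{Earthquakes on $\cT_{g,n}$}

For $j=1,2$, let $\rho_j$ be the holonomy of $\eta_j$ and $\Lambda_j$ its limit set.
The universal cover of $(\Sigma,\eta_j)$ is the interior $\Hh_j$ of the convex hull
of $\Lambda_j$. We identify a measured geodesic lamination $\lambda$ on
$(\Sigma,\eta_1)$ with its lift to $\Hh_1$. By the uniqueness in (E3), $E_\lambda$
intertwines $\rho_1$ with some representation. We say that $\lambda$ \emph{sends
$\eta_1$ to $\eta_2$} if, after post-composition with an isometry, $E_\lambda$ maps
$\Hh_1$ onto $\Hh_2$ and this representation is $\rho_2$, that is,
\begin{equation}\label{eq:equiv}
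 A_{\rho_1(\gamma)z}=\rho_2(\gamma)\,A_z\,\rho_1(\gamma)^{-1}
 \qquad\text{for all }\gamma\in\pi_1(\Sigma).
\end{equation}

\section{From chains to earthquakes}\label{sc:chains}

No group acts in this section. We order $\R^2$ by setting $(x,y)\leq(x',y')$ when
$x\leq x'$ and $y\leq y'$.

\begin{defi}
A \emph{chain} is a non-empty totally ordered set $C\subset\R^2$ with
$C+(\pi,\pi)=C$. It is \emph{proper} if it is closed, its two coordinate projections
have finite fibres, and their images $\Lambda_1,\Lambda_2$ have no isolated points.

A \emph{roof} of $C$ is an element $A\in\Gt$ with $A(x)\geq y$ for all $(x,y)\in C$.
Its \emph{contact points} are the $x$ such that $(x,A(x))\in C$. Its \emph{plate}
$F(A)$ is the convex hull in $\mh^2$ of its contact points.
\end{defi}

Fix a proper chain $C$. Given $p=(x,y)$ and $p'=(x',y')$ in $C$, some translate of
$p$ by a multiple of $(\pi,\pi)$ lies between $p'$ and $p'+(\pi,\pi)$. Hence $C$ is
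compact modulo these translations, the sets $\Lambda_j$ are closed, and
\begin{equation}\label{eq:mono}
 \sin(x'-x)\,\sin(y'-y)\geq0 .
\end{equation}
Let $\Hh_j$ be the interior of the convex hull of $\Lambda_j$.

\subsection{The covering property}

The minimax theorem \cite{vn,sion} states that, if $\omega$ is a bilinear form on a
finite-dimensional real vector space and $K$ is a non-empty compact convex subset,
then
\[
 \max_{M\in K}\,\min_{N\in K}\,\omega(M,N)=\min_{N\in K}\,\max_{M\in K}\,\omega(M,N).
\]
When $\omega$ is skew-symmetric, taking $M=N$ shows that the right-hand side is
non-negative. So some $M\in K$ satisfies $\omega(M,N)\geq0$ for all $N\in K$.

\begin{prop}\label{pr:cover}
Every point $z\in\Hh_1$ lies in the plate of a roof of $C$.
\end{prop}

\begin{proof}
Acting by $\Gt$ on the first coordinate, we may assume that $z$ is the centre of the
disc. Every open interval of length $\pi/2$ then meets $\Lambda_1$, necessarily in
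an infinite set.

Let $J$ be the rotation of $\R^2$ by $\pi/2$. Apply the minimax theorem to the skew
form $\omega(M,N)=\tr(M^TJN)$ and to the convex hull $K$ of the compact set of
matrices $N(p)=u(y)u(x)^T$, where $p=(x,y)\in C$. We obtain a finite convex
combination
\[
 M=\sum_{j=0}^m t_j\,u(y_j)u(x_j)^T,\qquad t_j>0,\quad p_j=(x_j,y_j)\in C,
\]
with $\omega(M,N(p))\geq0$ for all $p\in C$. In the bases $(u(x),Ju(x))$ of the
source and $(u(y),Ju(y))$ of the target, the second row of $M$ has entries
\begin{align*}
 c(p)&=\langle Mu(x),Ju(y)\rangle=\textstyle\sum_j t_j\cos(x_j-x)\sin(y_j-y),\\
 d(p)&=\langle MJu(x),Ju(y)\rangle=\textstyle\sum_j t_j\sin(x_j-x)\sin(y_j-y).
\end{align*}
Both are non-negative on $C$: the first equals $\omega(M,N(p))$, and every term of
the second is non-negative by \eqref{eq:mono}. Since
$\sum_j t_jc(p_j)=\omega(M,M)=0$, we have $c(p_j)=0$ for every $j$.

\emph{The matrix $M$ is invertible.} Given $\xi\in\R$, choose $p\in C$ with
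$\xi-\pi/2<x<\xi$, $x\not\equiv x_0$ and $y\not\equiv y_0$. This is possible because
the last two conditions exclude only finitely many candidates. Then $d(p)>0$, and so
\[
 \langle Mu(\xi),Ju(y)\rangle=\cos(\xi-x)\,c(p)+\sin(\xi-x)\,d(p)>0 .
\]

\emph{The points $x_j$ surround $z$.} As $c(p_j)=0$, we have
$Mu(x_j)=r_j\,u(y_j)$ for some real $r_j$, and $\det M=r_j\,d(p_j)$. All the $r_j$
therefore have the sign of $\det M$. Multiplying the definition of $M$ by $M^{-1}$
gives
\[
 \mathrm{Id}=\sum_j\frac{t_j}{r_j}\,u(x_j)u(x_j)^T .
\]
Taking traces shows that the common sign is positive. The traceless part reads
$\sum_j(t_j/r_j)\,e^{2ix_j}=0$, so $z$ lies in the convex hull of the $x_j$.

\emph{The matrix $M$ lifts to a roof.} Let $A\in\Gt$ be the lift of $M$ with
$A(x_0)=y_0$. Then $Mu(x)$ is a positive multiple of $u(A(x))$, so $c(p)$ is a
positive multiple of $\sin(A(x)-y)$. If $p\in C$ lies in the square
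$p_0\leq p\leq p_0+(\pi,\pi)$, both $A(x)$ and $y$ belong to $[y_0,y_0+\pi]$. They
can differ by $\pi$ only if $p$ is $(x_0,y_0+\pi)$ or $(x_0+\pi,y_0)$. In that case
$C$ would miss the interior of the square, which is impossible for a proper chain.
By periodicity, $|A(x)-y|<\pi$ on all of $C$, so $A(x)-y$ has the sign of $c(p)$.
Hence $A$ is a roof and every $x_j$ is a contact point.
\end{proof}

\subsection{The earthquake of a chain}

\begin{lem}\label{lm:compare}
If $A\neq A'$ are roofs with non-empty plates, then $B=A^{-1}A'$ is hyperbolic, with
$F(A)$ weakly on the right of its axis and $F(A')$ weakly on the left.
\end{lem}

\begin{proof}
We have $B(x)\geq x$ at the contact points of $A$ and $B(x)\leq x$ at those of $A'$,
so $B$ has a fixed point in $\R$. If $B$ were parabolic, $B(x)-x$ would have a
constant strict sign outside one point of the circle, whereas each roof has at least
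two contact points on the circle. So $B$ is hyperbolic and \eqref{eq:sides} applies.
\end{proof}

We say that a right earthquake of $\Hh_1$ \emph{fits} $C$ if each $A_F$ lifts to a
roof whose plate contains $F$.

\begin{prop}\label{pr:quake}
There is a right earthquake fitting $C$. Any two such earthquakes have the same
$A_z$ outside countably many geodesics, and hence the same shearing measure
$\lambda(C)$. Each of them maps $\Hh_1$ onto $\Hh_2$.
\end{prop}

\begin{proof}
\emph{Existence.} The boundary of a plate is a union of geodesics, which we call its
edges. By Lemma \ref{lm:compare}, edges never cross, and the interior of a plate
meets no other plate. By Proposition \ref{pr:cover}, the edges contained in $\Hh_1$
fill the complement in $\Hh_1$ of these interiors, so they form a lamination. For
each stratum $F$ choose a roof $A_F$ whose plate contains $F$. Lemma
\ref{lm:compare} says that this is a right earthquake.

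\emph{Uniqueness.} Let $E$ fit $C$, let $z$ be a continuity point of $w\mapsto A_w$,
and let $A$ be a roof with $z\in F(A)$. By (E1) it suffices to show that $A$ and
$A_z$ are the same isometry. Suppose not. For $w$ near $z$ the map $A^{-1}A_w$ is
then hyperbolic, and we let $\nu_w$ be the Euclidean unit normal pointing to the
left of its axis. Lemma \ref{lm:compare} gives $\langle w-z,\nu_w\rangle\geq0$. For
$w=z-\varepsilon\nu_z$ this says $\langle\nu_z,\nu_w\rangle\leq0$, which contradicts
$\nu_w\to\nu_z$ as $\varepsilon\to0^+$.

\emph{Image.} A point of $F(A)$ lies outside $\Hh_1$ exactly when it is on the
geodesic joining two contact points $x<x'$ with no point of $\Lambda_1$ between
them. As $C$ is proper, the latter condition means that only finitely many points of
$C$ lie between $(x,A(x))$ and $(x',A(x'))$. This is symmetric in the two
coordinates. So, for $z\in F(A)$, we have $z\in\Hh_1$ if and only if $A(z)\in\Hh_2$.
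In particular $E(\Hh_1)\subset\Hh_2$.

Conversely, let $w\in\Hh_2$. The roofs of the proper chain
$\{(-y,-x):(x,y)\in C\}$ are the maps $t\mapsto-A^{-1}(-t)$, where $A$ is a roof of
$C$. Proposition \ref{pr:cover} for this chain gives a roof $A$ of $C$ and a point
$z\in F(A)$ with $A(z)=w$, and then $z\in\Hh_1$. If $A_z=A$, then $E(z)=w$.
Otherwise Lemma \ref{lm:compare} puts $z$ on the axis $\ell$ of $A^{-1}A_z$ and the
stratum of $z$ weakly on one side of $\ell$. That stratum is therefore $\ell$, and
$w\in A(\ell)=E(\ell)$.
\end{proof}

\section{The action of $\pi_1(\Sigma)$ and invariant chains}\label{sc:action}

We return to the metrics $\eta_1,\eta_2$. Their limit sets $\Lambda_1,\Lambda_2$
have no isolated points. A \emph{gap} of $\Lambda_j$ is a component of
$\R\setminus\Lambda_j$. Gaps have length less than $\pi$ and disjoint closures.
Their orbits correspond to the geodesic boundary components of $\eta_j$, and the
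ends of a gap are the fixed points of a peripheral element.

Consider the elements $\gamma\in\pi_1(\Sigma)$ which are hyperbolic for both
$\rho_1$ and $\rho_2$, and let $D_j$ be the set of their attracting fixed points
under $\rho_j$. It is non-empty and invariant, hence dense in $\Lambda_j$. Matching
the two attracting fixed points of each $\gamma$ gives an equivariant bijection
between these subsets of the circle which preserves the cyclic order.

To check this classical fact, retract $\Sigma$ onto a finite graph and lift the
graph to a tree, embedded in both $\Hh_1$ and $\Hh_2$. A ray towards the attracting
end of $\gamma$ converges to the attracting fixed point of $\rho_j(\gamma)$. Two
elements have the same attracting end, or the same attracting fixed point, exactly
when they have a common positive power. The cyclic order of three such points is
read at the centre of the tripod spanned by the three ends, and so does not depend
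on $j$.

Lift this bijection to an increasing map $f:D_1\to D_2$ with $f(x+\pi)=f(x)+\pi$.
Such a lift is unique up to adding a multiple of $\pi$. Let $L$ be the closure of
its graph, a chain with projections $\Lambda_1$ and $\Lambda_2$. Each lift $g_1$ of
$\rho_1(\gamma)$ determines a lift $g_2$ of $\rho_2(\gamma)$ with $fg_1=g_2f$. These
pairs $(g_1,g_2)$ form a group $\Gat$ which preserves $L$.

\begin{lem}\label{lm:proper}
Let $C$ be a closed chain with $L\subset C\subset\Lambda_1\times\Lambda_2$. If two
distinct points of $C$ share one coordinate, their other coordinates bound a gap. In
particular $C$ is proper.
\end{lem}

\begin{proof}
If $(x,y)$ and $(x,y')$ are in $C$, a point of $D_2$ strictly between $y$ and $y'$
can only be $f(x)$. But an open interval meeting $\Lambda_2$ contains infinitely
many points of $D_2$, so $y$ and $y'$ bound a gap. The other case is symmetric. It
follows that each fibre has at most two points.
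\end{proof}

\begin{defi}
A \emph{jump} is a pair of consecutive points $p^-=(x^-,y^-)$ and $p^+=(x^+,y^+)$ of
$L$ with $x^-<x^+$ and $y^-<y^+$. Its \emph{corner} is the point $(x^-,y^+)$.
\end{defi}

At a jump, $x^\pm$ bound a gap of $\Lambda_1$ and $y^\pm$ bound a gap of
$\Lambda_2$. Let $P$ be the set of the $k$ punctures which are geodesic boundary
components for both metrics.

\begin{lem}\label{lm:jumps}
The $\Gat$-orbits of jumps correspond bijectively to the elements of $P$. Each jump
satisfies $y^\pm=f(x^\pm)$ and is fixed by some $(g_1,g_2)\in\Gat$ with $g_1$ and
$g_2$ hyperbolic.
\end{lem}

\begin{proof}
A gap of $\Lambda_1$ with ends $x^-<x^+$ lies under exactly one pair of consecutive
points of $L$, namely the highest point $p^-$ over $x^-$ and the lowest point $p^+$
over $x^+$. Lift the peripheral element of the gap to $(g_1,g_2)\in\Gat$ with $g_1$
fixing $x^\pm$. This pair fixes $p^\pm$. If $y^-<y^+$, then $g_2$ fixes both ends of
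a gap, so it is hyperbolic and the puncture is in $P$. Conversely, if the puncture
is in $P$, then $x^\pm\in D_1$. Since $f$ is increasing and $D_1$ misses the gap, we
get $y^-=f(x^-)<f(x^+)=y^+$.
\end{proof}

For $I\subset P$, define
\[
 C_I=L\cup\{\text{corners of the jumps belonging to punctures in }I\}.
\]
This is a $\Gat$-invariant chain, since at most one point is inserted between two
consecutive points of $L$. It is closed, because along a bounded sequence of
distinct corners the lengths of the gaps, and hence the distances to $L$, tend to
zero. By Lemma \ref{lm:proper} it is proper. We set $\lambda_I=\lambda(C_I)$.

\section{Earthquakes and invariant chains}\label{sc:count}

\subsection{The earthquake constructed from $C_I$}

\begin{prop}\label{pr:exist}
The lamination $\lambda_I$ is $\rho_1$-invariant and sends $\eta_1$ to $\eta_2$. Any
earthquake fitting $C_I$ satisfies \eqref{eq:equiv} outside countably many
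geodesics.
\end{prop}

\begin{proof}
If $E$ fits $C_I$, so does $\rho_2(\gamma)E\rho_1(\gamma)^{-1}$. The uniqueness in
Proposition \ref{pr:quake} gives the last assertion and the invariance of
$\lambda_I$. By (E2), a suitable normalization of $E_{\lambda_I}$ differs from $E$
only by sliding atomic leaves. It therefore has image $\Hh_2$ and intertwines
$\rho_1$ with $\rho_2$.
\end{proof}

The set $I$ can be read from the earthquake near the boundary.

\begin{lem}\label{lm:read}
Let $E$ fit $C_I$, let $q=(x^-,y^+)$ be the corner of any jump, and let $\ell$ be
the geodesic joining $x^-$ and $x^+$. For every $z\in\Hh_1$ close enough to $\ell$,
we have $A_z(x^-)\equiv y^+$ if and only if $q\in C_I$.
\end{lem}

\begin{proof}
Take $(g_1,g_2)$ from Lemma \ref{lm:jumps}, inverting it if necessary. In the upper
half-plane we can arrange that $\ell$ joins $0$ to $\infty$, that
$\Lambda_1\subset[0,\infty]$, and that $g_1$ is multiplication by some $\kappa>1$.
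Suppose that a non-empty plate $F(A)$ has neither $0$ nor $\infty$ as a contact
point, and let $a<b$ be its extreme contact points. Its edge from $a$ to $b$ does
not cross the edge of $F(g_2Ag_1^{-1})$ from $\kappa a$ to $\kappa b$, so
$b\leq\kappa a$. Thus $F(A)$ lies in the half-disc over $[a,\kappa a]$, whose
distance from $\ell$ is positive and independent of $a$.

For $z$ close to $\ell$, the roof $A$ lifting $A_z$ therefore passes through the
highest point of $C_I$ over $x^-$ or over $x^+$. Over $x^+$ this point is $p^+$, by
Lemma \ref{lm:proper} and because two gaps cannot share the end $y^+$. Over $x^-$ it
is $q$ if $q\in C_I$, and $p^-$ otherwise.

If $q\in C_I$, then $A(x^+)>A(x^-)\geq y^+$, so the contact is at $x^-$ and
$A(x^-)=y^+$. If $q\notin C_I$, then $A(x^-)=y^-$ or $A(x^+)=y^+$, and in both cases
$A(x^-)\not\equiv y^+$.
\end{proof}

\subsection{The chain constructed from an earthquake}

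\begin{prop}\label{pr:all}
If $\lambda$ sends $\eta_1$ to $\eta_2$, then $E_\lambda$ fits $C_I$ for some
$I\subset P$. Moreover every corner $(x^-,y^+)\in C_I$ is attained: $x^-$ is a
vertex of a stratum $F$ with $A_F(x^-)\equiv y^+$.
\end{prop}

\begin{proof}
\emph{The boundary values form a chain.} By (E3), the earthquakes $E_{t\lambda}$,
$0\leq t\leq1$, join a single isometry to $E_\lambda$. Lift that isometry to $\Gt$,
and lift all the $A_F$ by continuity in $t$. The translation number of
$B=A_F^{-1}A_{F'}$ is continuous in $t$ and lies in $\pi\Z$, because $B$ is never
elliptic. So it vanishes, and $B$ has fixed points in $\R$. Now take $t=1$. If $x$
is a vertex of $F$ and $x'$ a vertex of $F'$, then \eqref{eq:sides} gives
\[
 A_F(x)\leq A_{F'}(x),\qquad A_F(x')\geq A_{F'}(x').
\]
Hence $\varphi(x)=A_F(x)$ is well defined on the set of all vertices, and
$\varphi\leq A_{F'}$ for every $F'$. If $x<x'$, the maps $A_F$ and $A_{F'}$ agree at
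some $s\in[x,x']$, so
\[
 \varphi(x)\leq A_F(s)=A_{F'}(s)\leq\varphi(x'),
\]
and one of the inequalities is strict. The graph $\Phi$ of $\varphi$ and its closure
$\overline\Phi$ are therefore chains, and every $A_F$ is a roof of $\overline\Phi$.
Modulo $\pi$, the map $\varphi$ is injective and, by \eqref{eq:equiv}, equivariant.

\emph{Its closure contains $L$.} Let $\gamma$ be hyperbolic for both
representations. The vertices form an invariant, hence infinite, subset of the
circle. So we can choose a vertex $x$ such that $x$ is not the repelling fixed point
of $\rho_1(\gamma)$ and $\varphi(x)$ is not that of $\rho_2(\gamma)$. In
$(\R/\pi\Z)^2$, the iterates of $(x,\varphi(x))$ converge to the pair of attracting
fixed points. Thus the chain $\overline\Phi$ contains the graph of an increasing
lift of $f$ modulo $\pi$. After adding the same multiple of $\pi$ to all the $A_F$,
we have $L\subset\overline\Phi$.

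\emph{Its other points are corners.} Let $(x,y)\in\Phi\setminus L$, say $y=A_F(x)$,
and let $p^-$ and $p^+$ be the nearest points of $L$ below and above it. They are
consecutive in $L$ and $x\in\Lambda_1$, so $x$ is $x^-$ or $x^+$. If $x=x^+$, then
$y=A_F(x^+)\geq y^+$ and $(x,y)=p^+$, which is excluded. So $x=x^-<x^+$ and
$y^-<y\leq y^+$, and $p^\pm$ is a jump. The element $g_1$ of Lemma \ref{lm:jumps}
fixes $x$, so $g_2$ fixes $y$ modulo $\pi$. This forces $y=y^+$.

We have shown that $\Phi\subset C_P$. The fibres of $C_P$ have diameter less than
$\pi$, so equivariance modulo $\pi$ implies that the corners in $\Phi$ form whole
$\Gat$-orbits. Let $I$ be the corresponding set of punctures. Then
$\Phi\subset C_I\subset\overline\Phi$. Each $A_F$ is thus a roof of $C_I$ having all
the vertices of $F$ as contact points.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{tm:main}]
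By Propositions \ref{pr:exist}, \ref{pr:all} and \ref{pr:quake}, the laminations
sending $\eta_1$ to $\eta_2$ are precisely the $\lambda_I$ with $I\subset P$.
Suppose that $\lambda_I=\lambda_{I'}$. By (E2), earthquakes fitting $C_I$ and
$C_{I'}$ agree outside countably many geodesics, up to post-composition with an
isometry. By Proposition \ref{pr:exist} this isometry commutes with $\rho_2$, so it
is trivial. Lemma \ref{lm:read} now gives $I=I'$. There are therefore exactly $2^k$
laminations.
\end{proof}

\section{The enhanced Teichm\"uller space}\label{sc:enhanced}

\subsubsection*{Earthquakes and signs}

A point of $\cTh_{g,n}$ is a metric $\eta\in\cT_{g,n}$ together with a number
$\epsilon_i$ for each puncture, equal to $0$ at a cusp and to $\pm1$ at a geodesic
boundary component. In \cite[\S 9]{bks}, an element of $\cML_{g,n}$ acts on
$(\eta,\epsilon)$ after being straightened for $\eta$, with its spiralling direction
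reversed wherever $\epsilon_i=-1$. At a cusp the spiralling direction survives as a
sign. Seen from $(\eta,\epsilon)$, an element of $\cML_{g,n}$ is thus a measured
geodesic lamination $\lambda$ on $(\Sigma,\eta)$ together with a sign $s_i$ for each
cusp in which a leaf ends.

The earthquake changes the metric as before. By definition, the new number at the
$i$-th puncture is
\begin{itemize}
\item $0$, if the puncture is a cusp of the new metric;
\item $s_i$, if a cusp has opened into a geodesic boundary component;
\item in the remaining case, $-\epsilon_i$ if leaves spiral onto the boundary
component and the earthquake reverses their spiralling direction, and $\epsilon_i$
otherwise.
\end{itemize}

\begin{lem}\label{lm:signs}
Among the punctures of $P$, the earthquake $E_{\lambda_I}$ reverses the spiralling
direction exactly at those of $I$. It opens a cusp of $\eta_1$ exactly when a leaf
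of $\lambda_I$ ends in that cusp.
\end{lem}

\begin{proof}
Since $I\mapsto\lambda_I$ is injective, Proposition \ref{pr:all} applies to
$\lambda_I$ with the same set $I$. Consider a jump belonging to $i\in P$, and its
pair $(g_1,g_2)$. The two spiralling directions correspond to leaves ending at $x^-$
and $x^+$ before the earthquake, and at $y^-$ and $y^+$ after it. If $i\notin I$,
the highest points of $C_I$ over $x^\pm$ are $p^\pm$, so the direction is preserved.
If $i\in I$, some stratum $F$ has vertex $x^-$ and $A_F(x^-)\equiv y^+$. Then
$g_1F\neq F$, since otherwise $A_F$ would conjugate $g_1$ to $g_2$ and send $x^-$ to
$f(x^-)=y^-$. A leaf weakly separating $F$ from $g_1F$ ends at $x^-$, and its image
ends at $y^+$. So the direction is reversed.

Now let $\rho_1(\gamma)$ be parabolic with fixed point $x$. For a stratum $F$, put
$B=A_F^{-1}A_{\rho_1(\gamma)F}$. By \eqref{eq:equiv}, $\rho_2(\gamma)$ is conjugate
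to $B\rho_1(\gamma)$. If $F$ is a leaf ending at $x$, then $B$ is non-trivial
because $F$ lies in the support of the measure. So $B$ is hyperbolic and fixes $x$,
and $B\rho_1(\gamma)$ is hyperbolic. If no leaf ends at $x$, then a small horoball
at $x$ misses all leaves, because no leaf crosses its translate. Taking for $F$ the
stratum containing this horoball gives $B=1$, so $\rho_2(\gamma)$ is parabolic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:enhanced}]
An earthquake from $(\eta_1,\epsilon)$ to $(\eta_2,\epsilon')$ must be along one of
the $\lambda_I$. By Lemma \ref{lm:signs}, it produces the signs $\epsilon'$ if and
only if $I=\{i:\epsilon_i\epsilon_i'=-1\}$ and $s_i=\epsilon'_i$ at each cusp that
is opened. By the same lemma these are all the cusps carrying a sign $s_i$. So there
is exactly one choice.
\end{proof}

\section{Some remarks}

\subsubsection*{Closed surfaces}

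For a closed surface, take for $L$ the graph of a lift of the circle homeomorphism
conjugating $\rho_1$ to $\rho_2$. There are no gaps and no corners, and the proofs
of Propositions \ref{pr:exist} and \ref{pr:all} give Theorem \ref{tm:closed}.

\subsubsection*{Relation with anti-de Sitter geometry}

The projectivized matrices of rank one form the boundary of $AdS_3$. The set $K$ in
Proposition \ref{pr:cover} is therefore a linear version of the convex hulls used in
\cite{mess,bks,ds}. Those proofs study the boundary of the hull and its projections
to $\mh^2$. Here the point $z$ determines a skew form on the space of matrices, and
this form selects the required support plane directly. For that step it is enough to
know that $K$ is compact and convex.

\end{document}
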